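\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\supp{\mathop{\rm supp}}
\def\bT{\boldsymbol{T}}
\def\bX{\boldsymbol{X}}
\def\bY{\boldsymbol{Y}}
\def\bZ{\boldsymbol{Z}}
\def\bH{\boldsymbol{H}}
\def\bC{\boldsymbol{C}}
\def\be{\boldsymbol{e}}
\def\bxi{\boldsymbol{\xi}}
\def\bdelta{\boldsymbol{\delta}}
\def\hbT{\widehat{\bT}}
\def\calI{\mathcal{I}}
\def\calL{\mathcal{L}}
\def\calP{\mathcal{P}}
\def\calQ{\mathcal{Q}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\def\scrS{\mathscr{S}}
\def\HS{{\rm HS}}
\def\kotimes{\otimes\cdots\otimes}
\def\ktimes{\times\cdots\times}

\begin{document}

\title{Effective Dimension and Instance Optimal Completion of Higher Order Tensors}
\author{Claude}
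\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every tensor and up to one logarithmic factor, how many uniformly sampled entries are needed to recover it exactly. To a $k$th order tensor $\bT$ with $N$ entries we attach an effective dimension $\nu(\bT)$. Minimizing $\nu$ over all completions returns $\bT$ from $O(k\nu(\bT)\log N)$ entries, while no method succeeds throughout a neighborhood of $\bT$ with $o(\nu(\bT))$ entries. There is no tuning parameter and no assumption on coherence or conditioning. For a $d\ktimes d$ tensor of fixed order and Tucker ranks $r$ that is generic, or whose unfoldings have incoherent row and column spaces, the requirement is $O((r^k+rd)\log d)$, the number of free parameters times a logarithm. Our requirement is never of larger order than that of Yuan and Zhang, which is $O((r^{(k-1)/2}d^{3/2}+r^{k-1}d)(\log d)^2)$ when their coherence parameters are bounded. The estimator is not convex. We show that the same guarantee is false for incoherent nuclear norms, for every other convex function of the tensor, and for Tucker rank minimization.
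\end{abstract}

\section{Introduction}

An array of order $k$ and side $d$ whose multilinear ranks are at most $r$ is described by $r^k+krd$ numbers. It is natural to ask whether about that many entries, picked at random, identify it. More generally, let $\bT\in\R^{d_1\ktimes d_k}$ be a fixed nonzero tensor, where $k\ge2$ and all $d_j\ge 2$. Put $I_0=[d_1]\ktimes[d_k]$ and $N=|I_0|$, and let $\Omega$ be drawn uniformly from the subsets of $I_0$ of size $n$. We observe $\Omega$ and $\calP_\Omega\bT$, the tensor that equals $\bT$ on $\Omega$ and vanishes elsewhere. This paper finds the sample size $n$ that exact recovery requires, as a function of $\bT$ itself.

\subsection{Tensor completion}

For $1\le j\le k$ let $I_j=\prod_{\ell\ne j}[d_\ell]$, and let $\pi_j:I_0\to I_j$ delete the $j$th coordinate. Let $\pi_0$ be the identity on $I_0$. The unfolding $\bX_{(j)}$ of a tensor $\bX$ is the matrix whose columns, indexed by $I_j$, are the mode-$j$ fibers. We write $\calL_j(\bX)\subset\R^{d_j}$ for its column space and $\calV_j(\bX)\subset\R^{I_j}$ for its row space. Their common dimension $r_j(\bX)$ is the $j$th Tucker rank. We also put
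$$
\calV_0(\bX)=\calL_1(\bX)\kotimes\calL_k(\bX)\subset\R^{I_0},
$$
a space that contains $\bX$.

The coherence of a nonzero subspace $V\subset\R^I$, with orthogonal projection $P_V$, is $\mu(V)=(|I|/\dim V)\max_i\|P_V\be_i\|_{\ell_2}^2$. The usual hypothesis in tensor completion is a bound $\mu_j:=\mu(\calL_j(\bT))\le\mu$. Under it, of the order of $(\mu r)^{k-1}d\log d$ entries are necessary in the worst case (Krishnamurthy and Singh, 2013). A guarantee close to the number of parameters must therefore use more about $\bT$ than its ranks and these coherences.

\subsection{Nuclear norm minimization}

For $\bdelta\in(0,1]^k$, Yuan and Zhang (2017) let $\|\bY\|_{\circ,\bdelta}$ be the supremum of $\langle\bY,u_1\kotimes u_k\rangle$ over vectors with $\|u_j\|_{\ell_2}\le1$ for all $j$ and $\|u_j\|_{\ell_\infty}\le\delta_j$ for all but two $j$. For $\bdelta=(1,\ldots,1)$ this is the spectral norm $\|\bY\|$. The dual norm $\|\cdot\|_{\star,\bdelta}$ is their incoherent nuclear norm, and their estimator solves
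\begin{equation}\label{eq:yz}
\min_{\bX}\|\bX\|_{\star,\bdelta}\quad\text{subject to}\quad\calP_\Omega\bX=\calP_\Omega\bT .
\end{equation}
Their main theorem states that, for suitable $\bdelta$, this recovers $\bT$ with probability $1-d^{-\beta}$ if
\begin{equation}\label{eq:yzbound}
n\ge c_k(1+\beta)\Big\{(\mu_*+\alpha_*^2\lambda_*^{k-2})r_*^{k-1}d+\alpha_*\lambda_*^{k/2-1}r_*^{(k-1)/2}d^{3/2}\Big\}(\log d)^2 .
\end{equation}
Here $d$ is the average of the $d_j$, $r_*$ is an average of the ranks, $\lambda_*$ bounds $\max_j\mu_jr_j/r_*$, and $\alpha_*$ measures the spikiness of a tensor dual to $\bT$. The parameter $\mu_*$ is defined by
\begin{equation}\label{eq:mustar}
k\mu_*r_*^{k-1}d=N\max_{\omega}\|\calQ_{\bT}\be_\omega\|_{\HS}^2,
\end{equation}
where $\|\cdot\|_\HS$ is the Euclidean norm of the entries and $\calQ_{\bT}$ projects onto $\sum_j\calL_1\kotimes\calL_{j-1}\otimes\R^{d_j}\otimes\calL_{j+1}\kotimes\calL_k$.

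Later work has lowered the sample size in other settings. Ghadermarzy, Plan and Y{\i}lmaz (2019) obtained approximate recovery of bounded tensors from a sample linear in $d$. Hamaguchi and Tanigawa (2024) showed that a generic tensor of fixed CP rank is determined by $(1+o(1))d\log d$ entries, and Ashraphijuo, Aggarwal and Wang (2016) gave conditions for generic tensors of given Tucker ranks. Zhang (2019) attained the number of free parameters with a designed, cross-shaped set of entries, and noted that the question was unresolved for uniform sampling. For incoherent matrices, Hariri (2026) and Yan et al.\ (2026) proved that nuclear norm minimization attains the optimal order $\mu rd\log d$. For $k\ge3$ we know of no earlier result that recovers a given, possibly nongeneric, tensor exactly from a uniform sample of size close to $r^k+rd$.

\subsection{Effective dimension minimization}

Our approach replaces coherence by a combinatorial quantity, which is also computed for the row spaces of the unfoldings. The support of a subspace is the union of the supports of its vectors. Define the \emph{density} of a subspace $V\subset\R^I$ by
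$$
\rho(V)=\max_{\{0\}\ne W\subset V}\frac{\dim W}{|\supp W|},\qquad\rho(\{0\})=0,
$$
where $W$ ranges over subspaces. Its reciprocal is known as the strength of the matroid of $V$. The \emph{effective dimension} of a tensor is
$$
\nu(\bX)=N\max_{0\le j\le k}\rho(\calV_j(\bX)).
$$
We estimate $\bT$ by solving
\begin{equation}\label{eq:est}
\min_{\bX}\nu(\bX)\quad\text{subject to}\quad\calP_\Omega\bX=\calP_\Omega\bT .
\end{equation}
The minimum exists because $\nu$ takes finitely many values. The program needs no knowledge of the ranks or of the coherence.

\subsection{Outline}

Our main result, Theorem \ref{th:main}, is that every $\bT$ is the unique solution of (\ref{eq:est}), with probability at least $1-N^{-\beta}$, once
$$
n\ge(16k+17+\beta)\,\nu(\bT)\log N .
$$
One always has $\nu(\bT)\le k\mu_*r_*^{k-1}d$. So for fixed $k$, all terms of (\ref{eq:yzbound}) that involve $\alpha_*$, $\lambda_*$ or $d^{3/2}$ disappear, along with one logarithm. Typically the gain is larger: for generic tensors $\nu(\bT)\le\max\{r^k,rd\}$, which is below the worst case value $r^{k-1}d$ by the factor $\min\{r^{k-2},d/r\}$. Theorem \ref{th:lower} shows that of the order of $\nu(\bT)$ entries are necessary at every $\bT$, and that the logarithm cannot be removed in general.

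One would like the same guarantee for a convex objective, or for plain rank minimization. We prove that both are impossible. In particular, whatever $\bdelta$ is used, (\ref{eq:yz}) needs of the order of $r^{k-1}d$ entries for a random tensor of Tucker ranks $r$. Our results concern sample size only, and we give no efficient algorithm for (\ref{eq:est}).

In place of a dual certificate, the proof uses a bound on the number of possible supports of $\bX-\bT$. The model for it is Karger's (1993) count of small cuts in a graph and its extensions to matroids and linear codes (Karger, 1998; Quanrud, 2024; Khanna, Putterman and Sudan, 2024). Those results concern linear families. To reach the nonlinear family of tensors of small effective dimension, we combine them with reconstruction from fibers and entries (Caiafa and Cichocki, 2010; Zhang, 2019) and with the zero-pattern bound of R\'onyai, Babai and Ganapathy (2001).

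Section \ref{sec:alg} collects properties of the effective dimension, and Section \ref{sec:count} proves the counting bound. Section \ref{sec:main} gives the upper and lower bounds on the sample size. Section \ref{sec:limits} treats convex objectives and rank minimization, and Section \ref{sec:dis} lists what remains open.

\section{Properties of the Effective Dimension}\label{sec:alg}

For a subspace $V\subset\R^I$ and $B\subset I$, let $V[B]$ be the space of vectors in $V$ that vanish on $B$. We say that $B$ \emph{determines} $V$ if $V[B]=\{0\}$. Two facts will be used repeatedly. First, $W\subset V$ implies $\rho(W)\le\rho(V)$. Second, for $j\ge1$, a set $B\subset I_j$ determines $\calV_j(\bX)$ if and only if the fibers indexed by $B$ span $\calL_j(\bX)$. Indeed, both statements say that these columns of $\bX_{(j)}$ have rank $r_j(\bX)$.

We begin by comparing $\nu$ with more familiar quantities.

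\begin{proposition}\label{prop:nu}
{\rm(a)} Every nonzero tensor $\bT$ satisfies
$$
\nu(\bT)\le\max\Big\{\prod_{j=1}^k\mu_jr_j,\ \max_{1\le j\le k}\mu(\calV_j(\bT))\,r_jd_j\Big\}
\le\min\Big\{k\mu_*r_*^{k-1}d,\ \max_{j}d_j\prod_{\ell\ne j}\mu_\ell r_\ell\Big\}.
$$
{\rm(b)} Let $\bT=(A_1\kotimes A_k)\bC$ with $A_j\in\R^{d_j\times r_j}$ and $\bC\in\R^{r_1\ktimes r_k}$. For Lebesgue almost every $(A_1,\ldots,A_k,\bC)$,
$$
\nu(\bT)\le\max\{r_1\cdots r_k,\ r_1d_1,\ldots,r_kd_k\}.
$$
\end{proposition}

\begin{proof}
(a) For $W\subset V$,
$$
\dim W=\sum_{i\in\supp W}\|P_W\be_i\|_{\ell_2}^2\le|\supp W|\max_i\|P_V\be_i\|_{\ell_2}^2 .
$$
Hence $\rho(V)\le\max_i\|P_V\be_i\|_{\ell_2}^2$, which gives the first inequality. For the second, note that $\calV_j\subset\bigotimes_{\ell\ne j}\calL_\ell$ and $\mu_jr_j\le d_j$. Also, $\calV_0$ and the spaces $\R^{d_j}\otimes\calV_j$, with $\R^{d_j}$ placed in mode $j$, lie in the range of $\calQ_{\bT}$. Now use (\ref{eq:mustar}).

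(b) Each $\calV_j$ is the row space of a matrix whose entries are polynomials in the parameters: $\bT_{(j)}$ for $j\ge1$, and $\bigotimes_\ell\bT_{(\ell)}^\top$ for $j=0$. Outside a null set, therefore, $m_j=\dim\calV_j$ and the family of determining sets of size $m_j$ do not depend on the parameters. Permutations of the rows of the $A_\ell$ preserve Lebesgue measure and act transitively on $I_j$. So a uniformly chosen member $B$ of that family contains each point with probability $m_j/|I_j|$. For $W\subset\calV_j$ we have $\dim W\le|B\cap\supp W|$. Taking expectations gives $\rho(\calV_j)\le m_j/|I_j|$.
\end{proof}

Next, two tensors of small effective dimension differ in many entries.

\begin{proposition}\label{prop:dist}
If $\bX\ne\bT$ and $\nu(\bX),\nu(\bT)\le\lambda$, then $|\supp(\bX-\bT)|\ge N/\lambda$.
\end{proposition}

\begin{proof}
Suppose that $S=\supp(\bX-\bT)$ has fewer than $N/\lambda$ points. A nonzero vector in any $\calV_j(\bX)$ or $\calV_j(\bT)$ has at least $N/\lambda$ nonzero coordinates. So for $j\ge1$ the set $I_j\setminus\pi_j(S)$ determines both spaces. The fibers it indexes are the same for $\bX$ and $\bT$, whence $\calL_j(\bX)=\calL_j(\bT)$. Then $\bX-\bT$ is a nonzero element of $\calV_0(\bT)$ with support $S$, a contradiction.
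\end{proof}

Finally, a space of small density has determining sets that largely avoid any given small set. We need a greedy and a random version of this. Both are variants of standard matroid arguments (see Karger, 1998).

\begin{proposition}\label{prop:avoid}
Let $V\subset\R^I$ satisfy $\rho(V)\le\rho$, where $\rho>0$.

{\rm(a)} For any weights $w:I\to[0,\infty)$ there is a set $J$ that determines $V$, with $|J|=\dim V$ and $\sum_{i\in J}w(i)\le\rho\sum_{i\in I}w(i)$.

{\rm(b)} Let $S\subset I$ and $t\ge0$. If $R$ contains each point of $I\setminus S$ independently with probability $1-e^{-t}$, then $\E\dim V[R]\le\rho|S|+e^{-t/\rho}\dim V$.
\end{proposition}

\begin{proof}
(a) Start with $J=\emptyset$, scan $I$ in order of increasing weight, and add a point to $J$ whenever this lowers $\dim V[J]$. When the points with $w\le t$ have been scanned, $V[J]=V[\{w\le t\}]$. This space is supported in $\{w>t\}$, and its dimension is the number of points still to be added. So the final set satisfies $|J\cap\{w>t\}|\le\rho|\{w>t\}|$. Integrate over $t\ge0$.

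(b) Give the points of $I\setminus S$ independent exponential arrival times of rate one, and let $R_t$ be the set that has arrived by time $t$. Then $R_t$ has the law of $R$. The dimension of $V[R_t]$ drops, by one, exactly when a point of $\supp V[R_t]\setminus S$ arrives, and none of these points has arrived yet. Hence $f(t)=\E\dim V[R_t]$ satisfies
$$
f'(t)=-\E\,\big|\supp V[R_t]\setminus S\big|\le-f(t)/\rho+|S| .
$$
So $e^{t/\rho}\{f(t)-\rho|S|\}$ is nonincreasing, and the claim follows.
\end{proof}

\section{Counting the Supports of Differences}\label{sec:count}

A tensor $\bX$ fits the data exactly when $\Omega$ misses $\supp(\bX-\bT)$. There is a continuum of competitors $\bX$, but only finitely many supports. For $\lambda\ge\nu(\bT)$ and $s\ge1$, let
$$
\scrS_s=\big\{\supp(\bX-\bT):\ \nu(\bX)\le\lambda,\ |\supp(\bX-\bT)|=s\big\}.
$$
The ranks of $\bX$ need not be those of $\bT$.

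\begin{theorem}\label{th:count}
The family $\scrS_s$ is empty for $s<N/\lambda$. For every $s\ge 1$,
$$
|\scrS_s|\le N^{16(k+1)\lambda s/N}.
$$
\end{theorem}

The idea is that $\bX$ can be rebuilt from a set of fibers and entries that contains only $O(k\lambda s/N)$ of the $s$ positions where $\bX$ differs from $\bT$. The values at those positions then act as the only free parameters. The next lemma counts the supports that such a parametrization can produce. For $F=(F_0,\ldots,F_k)$ with $F_j\subset I_j$, write $\bar F=\bigcup_{j=0}^k\pi_j^{-1}(F_j)$.

\begin{lemma}\label{lm:alg}
Fix $F$ and a set $E\subset I_0$. Let $\bX$ range over the tensors such that $F_j$ determines $\calV_j(\bX)$ for $0\le j\le k$, and $\bX=\bT$ on $\bar F\setminus E$. Then $\supp(\bX-\bT)$ takes at most $(N+1)N^{4|E|}$ values.
\end{lemma}

The lemma is proved in Appendix \ref{app:alg}.

\begin{proof}[Proof of Theorem \ref{th:count}]
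The first assertion is Proposition \ref{prop:dist}. Put $\rho=\lambda/N$, assume that $\rho s\ge1$, and set
$$
b=(k+1)\rho s\ge k+1\ge3 .
$$
For each $S\in\scrS_s$ fix a tensor $\bX_S$ with $\nu(\bX_S)\le\lambda$ and $\supp(\bX_S-\bT)=S$.

Form $R=(R_0,\ldots,R_k)$ by placing each point of each $I_j$ in $R_j$ independently with probability $1-N^{-\rho}$. Call $R$ \emph{good for} $S$ if
\begin{equation}\label{eq:good}
R_j\cap\pi_j(S)=\emptyset\ \text{ for all }j,\qquad\text{and}\qquad\sum_{j=0}^k\dim\calV_j(\bX_S)[R_j]\le4b .
\end{equation}
Since $|\pi_j(S)|\le s$, the first condition has probability at least $N^{-b}$. Given that it holds, Proposition \ref{prop:avoid}(b) applies to each $R_j$ with $t=\rho\log N$. As $\dim\calV_j\le N$, the sum in (\ref{eq:good}) has conditional expectation at most $(k+1)(\rho s+1)\le2b$. By Markov's inequality, $R$ is good for $S$ with probability at least $N^{-b}/2$. Some realization of $R$ is therefore good for at least $N^{-b}|\scrS_s|/2$ sets. We fix it and count these sets.

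Let $R$ be good for $S$. For each $j$, apply Proposition \ref{prop:avoid}(a) to $\calV_j(\bX_S)[R_j]$ with the weights $w(i)=|S\cap\pi_j^{-1}(i)|$, whose total is $s$. This gives sets $J_j\subset I_j$ such that $F_j=R_j\cup J_j$ determines $\calV_j(\bX_S)$, and
$$
\sum_{j=0}^k|J_j|\le4b,\qquad|S\cap\pi_j^{-1}(J_j)|\le\rho s .
$$
Because $R_j$ misses $\pi_j(S)$, the set $E=S\cap\bar F$ has at most $b$ points. Thus $S$ is one of the supports counted in Lemma \ref{lm:alg} for this $F$ and this $E$.

A set of size $M$ has at most $(M+1)^x$ subsets of size at most $x$. Since $\sum_j|I_j|\le(1+k/2)N<N^2$, there are at most $N^{8b}$ choices of $(J_0,\ldots,J_k)$. There are at most $N^{2b}$ choices of $E$. Hence
$$
|\scrS_s|\le2N^b\cdot N^{8b}\cdot N^{2b}\cdot(N+1)N^{4b}\le N^{16b},
$$
where we used $2(N+1)\le N^2\le N^b$.
\end{proof}

\section{Tensor Completion}\label{sec:main}

We can now prove the main result.

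\begin{theorem}\label{th:main}
Let $\bT\in\R^{d_1\ktimes d_k}$ be any nonzero tensor, and let $\lambda\ge\nu(\bT)$ and $\beta>0$. If
$$
n\ge(16k+17+\beta)\,\lambda\log N,
$$
then, with probability at least $1-N^{-\beta}$, $\bT$ is the only tensor $\bX$ with $\nu(\bX)\le\lambda$ and $\calP_\Omega\bX=\calP_\Omega\bT$. In particular, $\bT$ is then the unique solution of {\rm(\ref{eq:est})}.
\end{theorem}

\begin{proof}
If another such tensor exists, then $\Omega$ misses a member of some $\scrS_s$. A given set of size $s$ is missed with probability at most $(1-s/N)^n\le e^{-ns/N}$. By Theorem \ref{th:count}, the probability of failure is at most
$$
\sum_{N/\lambda\le s\le N}N^{16(k+1)\lambda s/N}e^{-ns/N}\le\sum_{N/\lambda\le s\le N}N^{-(1+\beta)\lambda s/N}\le N^{-\beta}.\qedhere
$$
\end{proof}

As $\log N\le k\log d$, Proposition \ref{prop:nu} turns this into the following bounds.

\begin{corollary}\label{cor:main}
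There is a constant $c_k$, depending only on $k$, such that {\rm(\ref{eq:est})} recovers $\bT$ with probability at least $1-N^{-\beta}$ in each of the following cases. In {\rm(b)} and {\rm(c)}, $\bT$ is $d\ktimes d$ with Tucker ranks at most $r$.

{\rm(a)} $n\ge c_k(1+\beta)\mu_*r_*^{k-1}d\log d$.

{\rm(b)} All $\calL_j(\bT)$ and $\calV_j(\bT)$, $1\le j\le k$, have coherence at most $\mu$, and $n\ge c_k(1+\beta)\{(\mu r)^k+\mu rd\}\log d$.

{\rm(c)} $\bT$ lies outside the null set of Proposition \ref{prop:nu}{\rm(b)}, and $n\ge c_k(1+\beta)(r^k+rd)\log d$.
\end{corollary}

Case (a) applies to every tensor and should be compared with (\ref{eq:yzbound}). The counting bound also gives protection against gross errors.

\begin{corollary}
Suppose that each observed entry is marked independently with probability $\eta\in(0,1/2)$, and that the marked values are then changed arbitrarily. Let $\lambda\ge\nu(\bT)$ and $\gamma=2\sqrt{\eta(1-\eta)}$. If $(1-\gamma)n\ge(16k+17+\beta)\lambda\log N$, then, with probability at least $1-N^{-\beta}$, $\bT$ disagrees with the data in fewer positions than any other tensor with $\nu\le\lambda$.
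\end{corollary}

\begin{proof}
If $\bX\neq\bT$ does as well as $\bT$ and $S=\supp(\bX-\bT)$, then at least half of $S\cap\Omega$ is marked. For a fixed $S$ of size $s$, Chernoff's bound shows that this has probability at most $\E\gamma^{|S\cap\Omega|}$. By comparison with sampling with replacement (Hoeffding, 1963, Theorem 4), $\E\gamma^{|S\cap\Omega|}\le\{1-(1-\gamma)s/N\}^n$. Now sum as in Theorem \ref{th:main}.
\end{proof}

We turn to optimality. For $\epsilon>0$, let $\mathcal N_\epsilon(\bT)$ consist of the tensors $\bX$ with the same Tucker ranks as $\bT$, with $\nu(\bX)\le\nu(\bT)$, and with $\|\bX-\bT\|_\HS\le\epsilon$. When $d_1=\cdots=d_k=d$ and $r$ divides $d$, we also consider
\begin{equation}\label{eq:group}
\bT^\circ(i_1,\ldots,i_k)=\boldsymbol 1\{i_1+\cdots+i_k\equiv0\bmod r\}.
\end{equation}
For this tensor, $\calL_j$ consists of the functions of $i_j\bmod r$, and $\calV_j$, $j\ge1$, of the functions of $\sum_{\ell\ne j}i_\ell\bmod r$. Each of these spaces, and $\calV_0$, is spanned by the indicators of a partition into equal cells. So the Tucker ranks are $r$, all coherences equal one, and $\nu(\bT^\circ)=\max\{r^k,rd\}$.

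\begin{theorem}\label{th:lower}
Let $\hbT$ be any measurable function of $(\Omega,\calP_\Omega\bX)$, and let $\epsilon>0$.

{\rm(a)} For every nonzero $\bT$,
$$
\inf_{\bX\in\mathcal N_\epsilon(\bT)}\P\{\hbT=\bX\}\le n/\nu(\bT).
$$

{\rm(b)} For $\bT=\bT^\circ$ and $\nu=\nu(\bT^\circ)$, the infimum is at most $\nu^{-1/2}$ whenever $n\le\min\{N/4,\ (\nu\log\nu)/8\}$.
\end{theorem}

\begin{proof}
Let $\calU_0=\calV_0(\bT)$, and for $j\ge1$ let $\calU_j$ be the space of tensors whose $j$th unfolding has all its rows in $\calV_j(\bT)$. If $\bH\in\calU_j$, no Tucker rank of $\bT+\bH$ exceeds that of $\bT$. This is clear for $j=0$. For $j\ge1$ it holds because $\bT+\bH$ is obtained from $\bT$ by a linear map in mode $j$. For small $\bH$ the ranks cannot drop either, so the spaces $\calV_\ell(\bT+\bH)$ depend continuously on $\bH$. Now $\rho(V)=\max_{S\ne\emptyset}\dim V[I\setminus S]/|S|$, and each of these finitely many dimensions is upper semicontinuous in $V$. Hence $\bT+\bH\in\mathcal N_\epsilon(\bT)$ for all sufficiently small $\bH\in\calU_j$.

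Take a nonzero subspace $W\subset\calU_j$, and draw $\bH$ uniformly from a small ball in $W$. Suppose that $\Omega$ does not determine $W$. Then the set of $\bH$ for which the estimator returns $\bT+\bH$ meets each coset of $W[\Omega]$ in at most one point, and so has measure zero. Averaging over $\bH$, we obtain
\begin{equation}\label{eq:det}
\inf_{\bX\in\mathcal N_\epsilon(\bT)}\P\{\hbT=\bX\}\le\P\{\Omega\text{ determines }W\}.
\end{equation}

(a) Some $\calV_j(\bT)$ has a subspace $W$ with $\dim W/|\supp W|=\nu(\bT)/N$. If $j\ge1$, place it in a single mode-$j$ slice, so that it becomes a subspace of $\calU_j$. To determine $W$, the sample must satisfy $|\Omega\cap\supp W|\ge\dim W$. By Markov's inequality this has probability at most $n/\nu(\bT)$.

(b) Let $W$ be whichever of $\calU_0$ and $\calU_1$ has dimension $\nu$. It is spanned by the indicators of $\nu$ disjoint cells of size $m=N/\nu\le N/2$, and $\Omega$ determines $W$ only if it meets every cell. A given cell is missed with probability
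$$
\prod_{i=0}^{m-1}\Big(1-\frac n{N-i}\Big)\ge\Big(1-\frac{2n}N\Big)^m\ge e^{-4n/\nu}\ge\nu^{-1/2}.
$$
The same product formula shows that misses of two distinct cells are negatively correlated. So the number $Z$ of missed cells has ${\rm var}(Z)\le\E Z$ and $\E Z\ge\nu^{1/2}$. Chebyshev's inequality gives $\P\{Z=0\}\le\nu^{-1/2}$, and (\ref{eq:det}) completes the proof.
\end{proof}

Part (b) is the coupon collector argument of Cand\`es and Tao (2010). For small $\epsilon$, all coherences on $\mathcal N_\epsilon(\bT^\circ)$ are at most two. Thus, for fixed $k$ and fixed $\mu\ge2$, and for $r$ dividing $d$, the minimax sample size over the class in Corollary \ref{cor:main}(b) is of exact order $\min\{d^k,(r^k+rd)\log d\}$.

\section{Limits of Norm and Rank Minimization}\label{sec:limits}

This section shows that the more familiar objectives cannot replace $\nu$ in Theorem \ref{th:main}. We start with the incoherent nuclear norm, allowing $\bdelta$ to be chosen after seeing the sample.

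\begin{proposition}\label{prop:yz}
Let $d_1=\cdots=d_k=d$. The probability that $\bT$ solves {\rm(\ref{eq:yz})} for some $\bdelta\in(0,1]^k$ is at most $n\|\bT\|^2/(d\|\bT\|_\HS^2)$.
\end{proposition}

\begin{proof}
Put $t_j=\min\{1,\delta_j\sqrt d\}$ and $\tau=\max_{j_1<j_2}\prod_{j\ne j_1,j_2}t_j$. The two constraints on $u_j$ together imply $\|u_j\|_{\ell_2}\le t_j$, so $\|\bY\|_{\circ,\bdelta}\le\tau\|\bY\|$.

For a bound in the other direction, take a pair $(j_1,j_2)$ attaining $\tau$. Let $u_{j_2}$ have entries $\pm1/\sqrt d$, and let $u_j$ have entries $\pm t_j/\sqrt d$ for $j\ne j_1,j_2$, with independent random signs. Then
$$
\E\max_{\|u_{j_1}\|_{\ell_2}\le1}\langle\bY,u_1\kotimes u_k\rangle^2=\tau^2d^{1-k}\|\bY\|_\HS^2 .
$$
Hence $\|\bY\|_{\circ,\bdelta}\ge\tau d^{(1-k)/2}\|\bY\|_\HS$, and by duality $\tau\|\bX\|_{\star,\bdelta}\le d^{(k-1)/2}\|\bX\|_\HS$.

The tensor $\calP_\Omega\bT$ is feasible in (\ref{eq:yz}). So if $\bT$ is a solution,
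$$
\|\bT\|_\HS^2\le\|\bT\|_{\circ,\bdelta}\|\calP_\Omega\bT\|_{\star,\bdelta}\le d^{(k-1)/2}\|\bT\|\,\|\calP_\Omega\bT\|_\HS .
$$
The outer inequality does not involve $\bdelta$. Apply Markov's inequality, with $\E\|\calP_\Omega\bT\|_\HS^2=nd^{-k}\|\bT\|_\HS^2$.
\end{proof}

For example, let $\bT$ have a standard Gaussian $r\ktimes r$ core and independent, uniformly distributed orthonormal factors. With probability tending to one as $r\to\infty$, we have $\|\bT\|_\HS^2\ge r^k/2$ and $\|\bT\|^2\le c_kr$ (Tomioka and Suzuki, 2014). Then (\ref{eq:yz}) fails with probability tending to one when $n=o(r^{k-1}d)$, whereas Corollary \ref{cor:main}(c) applies almost surely.

Other convex objectives do not give Theorem \ref{th:main} either. The obstruction in this case comes from spiky tensors.

\begin{proposition}\label{prop:convex}
For every convex function $f:\R^{I_0}\to\R$ there is a rank one tensor $\bT$, with $\nu(\bT)=\max_jd_j$, that is the unique minimizer of $f$ subject to $\calP_\Omega\bX=\calP_\Omega\bT$ with probability at most $n/N$.
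\end{proposition}

\begin{proof}
Every rank one tensor without zero entries has $\nu=\max_jd_j$. Suppose that each of them is recovered with probability greater than $n/N$. Fix $\omega\in I_0$ and $t\in\R$, and take such tensors $\bT_m\to t\be_\omega$. Since $\P\{\omega\in\Omega\}=n/N$, each $\bT_m$ is recovered from some sample that omits $\omega$. Hence $f(\bT_m)\le f(\bT_m-t\be_\omega)$, and in the limit $f(t\be_\omega)\le f(0)$ for all $t$. A finite convex function that is bounded above on a line is constant on every parallel line. So no minimizer is unique when $\omega\notin\Omega$, a contradiction.
\end{proof}

Convexity can be restored by adding variables, though with no computational gain. Let $\Phi(\bX,\bZ)$ be the infimum of $\E\nu(\bxi)$ over finitely supported random tensors $\bxi$ with $\E\bxi=\bX$ and $\E\bxi^2=\bZ$, where squares are entrywise. This function is convex, with value $+\infty$ if no such $\bxi$ exists. Minimize it subject to $\calP_\Omega\bX=\calP_\Omega\bT$ and $\calP_\Omega\bZ=\calP_\Omega\bT^2$. The constraints force $\bxi=\bT$ on $\Omega$. On the event of Theorem \ref{th:main}, we then have $\E\nu(\bxi)\ge\nu(\bT)+c\,\P\{\bxi\ne\bT\}$ for some $c>0$, since $\nu$ takes finitely many values. Moreover $\|\bX-\bT\|_\HS^2\le\P\{\bxi\ne\bT\}\,\E\|\bxi-\bT\|_\HS^2$, and the last expectation is determined by $(\bX,\bZ)$. So every minimizer has $\bX=\bT$.

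Lastly, one may ask whether the restriction $\nu(\bX)\le\lambda$ in Theorem \ref{th:main} can be replaced by a restriction on the Tucker ranks. It cannot, even when all coherences of the target equal one.

\begin{proposition}\label{prop:rank}
Fix $k\ge3$, and let $\bT^\circ$ be as in {\rm(\ref{eq:group})}. Suppose that $d\to\infty$, $r/\log d\to\infty$ and
$$
n\le\frac{rd}{52k}\Big(\frac r{\log d}\Big)^{(k-2)/(k-1)}.
$$
Then, with probability tending to one, some tensor whose Tucker ranks are all less than $r$ agrees with $\bT^\circ$ on $\Omega$.
\end{proposition}

The proof is in Appendix \ref{app:rank}. For $k=3$ and $r\le\sqrt d$, rank minimization thus needs of the order of $r^{3/2}d/\sqrt{\log d}$ entries, while (\ref{eq:est}) needs $O(rd\log d)$.

\section{Concluding Remarks}\label{sec:dis}

The sample size for exact completion of any tensor lies between the orders $\nu(\bT)$ and $k\nu(\bT)\log N$. For fixed $k$, the upper end is attained by $\bT^\circ$. The factor $r^{k-1}d$ in earlier guarantees reflects tensors whose unfoldings have concentrated row spaces, and it is not needed for typical tensors. Proposition \ref{prop:rank} supports the view of Yuan and Zhang (2017) that in higher orders incoherence should enter the estimator itself.

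Three questions remain open here. We have not located the threshold of each individual tensor within the logarithmic window. Propositions \ref{prop:yz} and \ref{prop:convex} do not exclude that some other norm attains the rate of Corollary \ref{cor:main}(b) on that incoherent class. Finally, our argument uses exact zeros, so it gives no bound under small dense noise, and it gives no algorithm. The evidence of Barak and Moitra (2016) suggests that computation may be hard at these sample sizes.

\appendix

\section{Proof of Lemma \ref{lm:alg}}\label{app:alg}

The Tucker ranks of a tensor are either all zero or all positive, so they take at most $N+1$ values. It suffices to fix $(r_1,\ldots,r_k)$ and to show that tensors with these ranks give at most $N^{4|E|}$ supports.

For $\theta\in\R^E$ let $\bY_\theta=\bT+\sum_{\omega\in E}\theta_\omega\be_\omega$. Let $A_j$ be the matrix of mode-$j$ fibers of $\bY_\theta$ indexed by $F_j$, and let $M_j=A_jA_j^\top$. Write $\sigma_m(M)$ for the $m$th elementary symmetric function of the eigenvalues of $M$, with $\sigma_0=1$. It is a polynomial of degree $m$ in the entries of $M$. Define
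$$
c_j=\sigma_{r_j}(M_j),\qquad G_j=-\sum_{m=1}^{r_j}\sigma_{r_j-m}(M_j)(-M_j)^m,\qquad c=c_1\cdots c_k,
$$
and, with $\calI$ the identity operator,
$$
K=c(\calI+\calP_{F_0})-G_1\kotimes G_k,\qquad g(\theta)={\rm adj}(K)\,\big(c\,\calP_{F_0}\bY_\theta-K\bT\big).
$$
The entries of the $N\times N$ matrix $K$ are polynomials in $\theta$ of degree at most $2\sum_jr_j\le2N$. So the $N$ entries $g_\omega$ of $g$ are polynomials of degree at most $2N^2+1$. They do not depend on $\bX$.

Now let $\bX$ be a tensor as in the lemma, with the chosen ranks, and let $\theta$ be the restriction of $\bX-\bT$ to $E$. Then $\bY_\theta=\bX$ on $\bar F$. Since $F_j$ determines $\calV_j(\bX)$, the matrix $M_j$ is positive semidefinite with range $\calL_j(\bX)$. Let $z_1,\ldots,z_{r_j}$ be its nonzero eigenvalues and $P_j$ the projection onto its range. Then $c_j=\prod_iz_i>0$ and
$$
c_j\calI-G_j=\prod_{i=1}^{r_j}(z_i\calI-M_j)=c_j(\calI-P_j).
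$$
Thus $G_j=c_jP_j$ and $K=c(\calI-\Pi+\calP_{F_0})$, where $\Pi$ is the projection onto $\calV_0(\bX)$. The kernels of the projections $\calI-\Pi$ and $\calP_{F_0}$ intersect in $\calV_0(\bX)[F_0]=\{0\}$, so $K$ is positive definite. Also $K\bX=c\,\calP_{F_0}\bX=c\,\calP_{F_0}\bY_\theta$. Therefore
$$
g(\theta)=\det(K)\,(\bX-\bT),\qquad\text{and so}\qquad\supp(\bX-\bT)=\supp g(\theta).
$$

It remains to count the supports of $g(\theta)$, which we do by the argument of R\'onyai, Babai and Ganapathy (2001). For each support $S$ that occurs, choose $\theta_S$ with $\supp g(\theta_S)=S$, and put $h_S=\prod_{\omega\in S}g_\omega$. Then $h_S(\theta_{S'})\ne0$ if and only if $S\subset S'$. With the supports ordered by size, the matrix of these values is triangular with nonzero diagonal, so the $h_S$ are linearly independent. They are polynomials in $|E|$ variables of degree at most $2N^3+N$. Their number is therefore at most $(2N^3+N+1)^{|E|}\le N^{4|E|}$, as $N\ge4$. \qed

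\section{Proof of Proposition \ref{prop:rank}}\label{app:rank}

We lower the ranks by deleting a few residue classes, and then restore the observed entries with a sparse tensor of smaller rank. Put
$$
L=\frac1{52k}\Big(\frac r{\log d}\Big)^{(k-2)/(k-1)},\qquad p=\frac{2Lr}{d^{k-1}},\qquad m=\lceil12\log d\rceil,\qquad h=km+1 .
$$
For large $d$ we have $L\ge1$, $p\le1$ and $h\le13k\log d\le r$. Let $\Omega'$ contain each entry independently with probability $p$. Since $\E|\Omega'|=2Lrd\ge2n$, we can couple the two samples so that $\Omega\subset\Omega'$ with probability tending to one. It suffices to match $\bT^\circ$ on $\Omega'$.

Let $A\subset[d]$ be a union of $h$ residue classes modulo $r$. Write $\bT^\circ=\sum_{j=0}^k\bT^{(j)}$. Here, for $j\ge1$, $\bT^{(j)}$ keeps the entries for which $i_j$ is the first coordinate in $A$, and $\bT^{(0)}$ keeps those with no coordinate in $A$. The Tucker ranks of $\bT^{(0)}$ are at most $r-h$. We show that, with probability tending to one, each $\bT^{(j)}$, $j\ge1$, agrees on $\Omega'$ with a sum of $m$ rank one tensors. Adding these to $\bT^{(0)}$ gives a completion with ranks at most $r-h+km=r-1$.

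Fix $j\ge1$ and another mode $j'$. By a slice we mean a set on which the coordinate $j'$ is fixed. Let $\Omega_1=\Omega'\cap\supp\bT^{(j)}$, and let $B=B_1\ktimes B_k$ be the smallest product set containing $\Omega_1$. Then $B_j\subset A$. Since $|\supp\bT^{(j)}|\le hN/r^2$, Chernoff's bound gives $|\Omega_1|\le4Lhd/r$ with probability tending to one.

Because $k\ge3$, a slice contains at most $hd^{k-1}/r^2$ points of $\supp\bT^{(j)}$. So the number of points of $\Omega_1$ in it is binomial with mean at most $2Lh/r\le\log d$. Next, condition on $\Omega_1$, assuming that $|\Omega_1|\le4Lhd/r$. The number of points of $(\Omega'\setminus\Omega_1)\cap B$ in a slice is then binomial with mean at most
$$
p\,|A|\,|\Omega_1|^{k-2}\le2Lh\,(4Lh/r)^{k-2}\le\log d .
$$
A binomial variable with mean at most $\log d$ reaches $6\log d$ with probability at most $2^{-6\log d}\le d^{-4}$. Hence, with probability tending to one, every slice contains at most $m$ points of $\Omega'\cap B$.

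Choose distinct primes $q_{\ell,i}$ for $\ell\ne j'$ and $i\in[d]$, and put $x(\omega)=\prod_{\ell\ne j'}q_{\ell,\omega_\ell}$. This function is injective on each slice. For each $i\in[d]$ there is therefore a polynomial $f_i$, of degree less than $m$, such that $f_i(x(\omega))=\bT^{(j)}(\omega)$ for all $\omega\in\Omega'\cap B$ with $\omega_{j'}=i$. Consider the tensor
$$
\omega\mapsto\boldsymbol 1\{\omega\in B\}\,f_{\omega_{j'}}(x(\omega)).
$$
It is a sum of $m$ tensors of rank at most one, one for each power of $x$. It agrees with $\bT^{(j)}$ on $\Omega'\cap B$ by construction, and both vanish on $\Omega'\setminus B$. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Ashraphijuo, M., Aggarwal, V. and Wang, X. (2016). Deterministic and probabilistic conditions for finite completability of low-Tucker-rank tensor. arXiv:1612.01597.
\item Barak, B. and Moitra, A. (2016). Noisy tensor completion via the sum-of-squares hierarchy. \emph{COLT}.
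\item Caiafa, C. and Cichocki, A. (2010). Generalizing the column-row matrix decomposition to multi-way arrays. \emph{Linear Algebra Appl.} 433.
\item Cand\`es, E. and Tao, T. (2010). The power of convex relaxation: near-optimal matrix completion. \emph{IEEE Trans. Inform. Theory} 56.
\item Ghadermarzy, N., Plan, Y. and Y{\i}lmaz, \"O. (2019). Near-optimal sample complexity for convex tensor completion. \emph{Inf. Inference} 8. arXiv:1711.04965.
\item Hamaguchi, H. and Tanigawa, S. (2024). Sample complexity of low-rank tensor recovery from uniformly random entries. arXiv:2408.03504.
\item Hariri, E. (2026). Optimal matrix completion. arXiv:2611.40571.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58.
\item Karger, D. (1993). Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm. \emph{SODA}.
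\item Karger, D. (1998). Random sampling and greedy sparsification for matroid optimization problems. \emph{Math. Program.} 82.
\item Khanna, S., Putterman, A. and Sudan, M. (2024). Code sparsification and its applications. \emph{SODA}.
\item Krishnamurthy, A. and Singh, A. (2013). Low-rank matrix and tensor completion via adaptive sampling. \emph{NIPS}. arXiv:1304.4672.
\item Quanrud, K. (2024). Quotient sparsification for submodular functions. \emph{SODA}.
\item R\'onyai, L., Babai, L. and Ganapathy, M. (2001). On the number of zero-patterns of a sequence of polynomials. \emph{J. Amer. Math. Soc.} 14.
\item Tomioka, R. and Suzuki, T. (2014). Spectral norm of random tensors. arXiv:1407.1870.
\item Yan, H., Cao, Y., Tong, Y., Zhang, Q., Lu, C., Hu, X. and Zhou, B. (2026). Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.
\item Yuan, M. and Zhang, C.-H. (2017). Incoherent tensor norms and their applications in higher order tensor completion. \emph{IEEE Trans. Inform. Theory} 63. arXiv:1606.03504.
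\item Zhang, A. (2019). Cross: efficient low-rank tensor completion. \emph{Ann. Statist.} 47. arXiv:1611.01129.
\end{list}

\end{document}
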